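\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{O^{*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp asymptotics for the slow triangle map]{Sharp asymptotics for the slow triangle map in every dimension}
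\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the slow triangle map $S$, a $d$-dimensional analogue of the Farey map. For $d=2$, Bonanno, Del Vigna and Munday proved that $S$ is pointwise dual ergodic with return sequence $a_n(S)\asymp n/\log^2n$, and deduced weak laws under an unproved hypothesis of regular variation. For every $d\ge1$ we determine the individual iterates of the transfer operator of $S$, with an explicit main term and an error $O(n^{-1+\eps})$ whose exponent is optimal. In particular $a_n(S)\sim d!\,n/\log^dn$, and the weak laws hold unconditionally. We also show that the triangle map itself is exponentially $\psi$-mixing, and that its digits obey a stable limit law and a strong law with one term trimmed.
\end{abstract}

\maketitle

\section{Introduction}

The partial quotients of a continued fraction have infinite mean. Their sums are therefore naturally studied through the Farey map, which preserves an infinite measure and has the Gauss map as a jump transformation. Khinchin's weak law, for example, reflects the fact that the Farey map has return sequence $n/\log n$.

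The \emph{triangle map} $T$ is a multidimensional version of the Gauss map, introduced by Garrity \cite{garr}. Its ergodicity was proved in dimension two by Messaoudi, Nogueira and Schweiger \cite{MNS}, and in every dimension by Garrity and Lehmann Duke \cite{GLD}, who asked whether it is mixing. Its transfer operator and natural extension are studied in \cite{garr2,FG}.

The corresponding Farey-type map in dimension two is the \emph{slow triangle map} $S$ of Bonanno, Del Vigna and Munday \cite{BDM}. Their main ergodic result says that $S$ is pointwise dual ergodic with $a_n(S)\asymp n/\log^2n$. They derive a weak law of large numbers and a Khinchin-type law, but only on the assumption that $a_n(S)$ is regularly varying. They observe that the assumption would hold if the map induced on the natural set $\Gamma_0$ were $\psi$-mixing, and they leave both points open. The same obstacle appears in the later work of Bonanno and Schindler \cite[Section 3.2]{BS}. As far as we know it has not been removed.

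We settle both points in every dimension $d$, and we prove considerably more than regular variation. Pointwise dual ergodicity concerns the Ces\`aro sums of the iterates $\PP^nf$ of the transfer operator. Our main result describes the iterates themselves. If $h$ is the invariant density and $f$ is Lipschitz, then
\[
  \frac{\PP^nf}{h}=u_n\int f\,dm+O(n^{-1+\eps})
\]
locally uniformly. Here $u_n\sim d!/\log^dn$ is an explicit integral built from the Taylor coefficients of the reciprocal Gamma function. The exponent $-1$ cannot be improved. We do not determine the best factor that could replace $n^\eps$.

First-order results of this kind go back to Thaler \cite{thaler} for interval maps. Melbourne and Terhesiu \cite{MT} obtained them in a general framework, together with higher-order terms in certain cases. For the Farey map, Kesseb\"ohmer and Stratmann \cite{KS} found the asymptotic measure of the sum-level sets, and Heersink \cite{heersink} made their result effective, with a logarithmic error. A power saving seems to be new even in that case.

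We work within the operator renewal theory of \cite{sarig,MT}, use the projective metric as in \cite{birkhoff}, and follow \cite{KL} in treating perturbations with two norms. Two features of the triangle map drive the proof. First, $d$ steps of the transfer operator of $T$ turn mildly singular functions into bounded ones, so no further inducing is needed. Second, although large digits of $T$ occur in clusters, the sum of a cluster is governed by a random affine recursion. We solve this recursion by beta--gamma identities, a technique familiar from \cite{CL}.

Section~\ref{sec:setting} fixes the notation. Section~\ref{sec:main} contains the main result (Theorem~\ref{thm:main}) and the unconditional weak laws (Theorem~\ref{thm:wlln} and Corollary~\ref{cor:khinchin}). Section~\ref{sec:digits} treats $\psi$-mixing and the finer limit laws for the digits. The two technical propositions on which everything rests are proved in Appendices~\ref{app:op} and~\ref{app:tau}.

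\section{The setting}\label{sec:setting}

Fix $d\ge1$ and let $\N=\{0,1,2,\dots\}$. Constants may depend on $d$ and on the exponents $\beta,\eps$ introduced below. Let $m$ be the Lebesgue measure on
\[
  \triangle\coloneqq\{x\in\R^d:1\ge x_1\ge\dots\ge x_d>0\},
\]
and put $x_0\coloneqq1$. With $\alpha(x)\coloneqq\lfloor(1-x_1)/x_d\rfloor$ and $\Gamma_0\coloneqq\{\alpha=0\}$, the triangle map and its slow version are
\[
  T(x)\coloneqq\Big(\frac{x_2}{x_1},\dots,\frac{x_d}{x_1},\frac{1-x_1-\alpha(x)x_d}{x_1}\Big),
  \qquad
  S(x)\coloneqq\begin{cases}T(x)&\text{if }x\in\Gamma_0,\\ x/(1-x_d)&\text{otherwise.}\end{cases}
\]
These are the Gauss and Farey maps for $d=1$, the maps of \cite{BDM} for $d=2$, and those of \cite{GLD} in general. When iterating them we discard the null set of orbits that meet the boundary of $\triangle$.

Put $\tau\coloneqq1+\alpha$, so that $\tau\le1/x_d$. For $0\le j<\tau$ we have $\tau\circ S^j=\tau-j$ and $T\circ S^j=T$. In particular $T=S^\tau$.

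\subsection{Invariant measures and transfer operators}

The local inverses of $S$ are
\[
  \phi_0(x)=\frac{(x_0,x_1,\dots,x_{d-1})}{1+x_d},\qquad \phi_1(x)=\frac{x}{1+x_d}.
\]
The transfer operator of $S$ with respect to $m$ is $\PP=\PP_0+\PP_1$, where $\PP_if=(1+x_d)^{-d-1}f\circ\phi_i$. Let
\[
  h(x)\coloneqq\frac1{x_1\cdots x_d},\qquad h_0(x)\coloneqq\frac{x_d}{1+x_d}\,h(x),\qquad
  \eta\coloneqq\int h_0\,dm=\sum_{j\ge1}\frac{(-1)^{j-1}}{j^d}.
\]
Direct substitution gives
\begin{equation}\label{eq:P1}
  \PP_0h=h_0,\qquad \PP_1^jh=\frac h{1+jx_d},\qquad \PP_1^jh_0=\PP_1^jh-\PP_1^{j+1}h .
\end{equation}
Hence the infinite measure $d\mu=h\,dm$ is $S$-invariant, the probability measure $d\nu=\eta^{-1}h_0\,dm$ is $T$-invariant, and $\mu(\Gamma_0)=\eta$. We write $\nu(\varphi)$ for $\int\varphi\,d\nu$. Since $h=\sum_j\PP_1^jh_0$, we have
\begin{equation}\label{eq:tower}
  \int F\,d\mu=\eta\int\sum_{j=0}^{\tau-1}F\circ S^j\,d\nu .
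\end{equation}
The bijection $S:\Gamma_0\to\triangle$ (mod $0$) carries $\mu|_{\Gamma_0}$ to $\eta\nu$, the first return time to $\tau$, and the induced map to $T$. Almost every orbit meets $\Gamma_0$, and $T$ is ergodic (\cite{GLD}, or Theorem~\ref{thm:psi} below). Thus $(\triangle,\mu,S)$ is conservative and ergodic.

The local inverses of $T$ are, for $b\in\N$,
\[
  \Phi_b(x)\coloneqq\phi_1^b\circ\phi_0(x)=\frac{(x_0,\dots,x_{d-1})}{q_b(x)},\qquad q_b(x)\coloneqq x_0+bx_{d-1}+x_d .
\]
For $|z|\le1$ define
\[
  \LL_z\varphi\coloneqq\sum_{b\ge0}z^{b+1}p_b\cdot\varphi\circ\Phi_b,\qquad
  p_b\coloneqq\frac{h_0\circ\Phi_b}{q_b^{d+1}h_0}=(1+x_d)\Big(\frac1{q_b}-\frac1{q_{b+1}}\Big).
\]
Then $\LL\coloneqq\LL_1$ is the transfer operator of $T$ with respect to $\nu$. It satisfies $\LL1=1$, and $\LL_z\varphi=\LL(z^\tau\varphi)$.

\subsection{Triangle sequences}

The digits of $x$ are $\alpha_k\coloneqq\alpha(T^{k-1}x)$, $k\ge1$. The \emph{passage times} are $\tau_n\coloneqq n+\alpha_1+\dots+\alpha_n$, so that $T^n=S^{\tau_n}$. For a word $w=(b_1,\dots,b_n)$ put
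\[
  \Phi_w\coloneqq\Phi_{b_1}\circ\dots\circ\Phi_{b_n},\qquad \triangle_w\coloneqq\Phi_w(\triangle),\qquad \|w\|\coloneqq n+b_1+\dots+b_n .
\]
In the homogeneous coordinates $\mathbf x=(x_0,\dots,x_d)$, the map $\Phi_w$ is given by the non-negative unimodular matrix $M_w=M_{b_1}\cdots M_{b_n}$, where $M_b\mathbf x=(q_b,x_0,\dots,x_{d-1})$. It follows that
\begin{equation}\label{eq:pw}
  \LL_z^n\varphi=\sum_{w\in\N^n}z^{\|w\|}p_w\cdot\varphi\circ\Phi_w,\qquad
  p_w(x)=\frac{H(\mathbf x)}{H(M_w\mathbf x)},\qquad H(\mathbf x)\coloneqq x_0\cdots x_{d-1}(x_0+x_d).
\end{equation}

Let $r_k$ be the first coordinate of $T^{k-1}x$. For $k\le d$ we have $r_k=x_k/x_{k-1}$. So $(r_1,\dots,r_d)\in(0,1]^d$ are coordinates on $\triangle$, in which
\begin{equation}\label{eq:r}
  x_d=r_1\cdots r_d,\qquad d\mu=\prod_{i=1}^d\frac{dr_i}{r_i},\qquad d\nu=\frac{dr_1\cdots dr_d}{\eta(1+r_1\cdots r_d)} .
\end{equation}

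\begin{lemma}\label{lem:basic}
Let $0<\beta<1$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\LL(x_d^{-\beta})\le Cx_d^{-\beta}$, $\LL^d(x_d^{-\beta})\le C$, and $\nu(\tau^\beta)\le\nu(x_d^{-\beta})<\infty$.
\item If $E=\{r_1\le\rho_1,\dots,r_n\le\rho_n\}$, then $\LL^n\ind_E\le2^n\rho_1\cdots\rho_n$ almost everywhere. Hence $\nu(E)$ obeys the same bound.
\item For integers $t\to\infty$ we have $\nu(\tau>t)=O(t^{-1}\log^{d-1}t)$ and
\[
\eta\,\nu(\min\{\tau,t\})=\mu(\tau\le t)\sim\frac{\log^dt}{d!}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Telescoping gives $\sum_{b:\,1/q_b\le\rho}p_b\le2\rho$, that is, $\LL\ind_{\{r_1\le\rho\}}\le2\rho$. Since $\LL(\varphi\cdot g\circ T)=g\LL\varphi$, (ii) follows by induction. The same tail bound gives $\sum_bp_bq_b^\beta\le C$. Hence $\LL(x_j^{-\beta})\le Cx_{j-1}^{-\beta}$ for $1\le j\le d$, which implies (i).

The first claim in (iii) follows from $\tau\le1/x_d$ and \eqref{eq:r}, and the equality follows from \eqref{eq:tower}. The set $\{\tau\le t\}=\{1-r_1<tx_d\}$ contains $\{x_d>1/t\}$, which has $\mu$-measure $(\log^dt)/d!$. Its part with $r_1\le\frac12$ lies in $\{x_d>1/(2t)\}$. Its part with $r_1>\frac12$ has measure at most $2\int_{1/2}^1\log^{d-1}\frac t{1-r_1}\,dr_1=O(\log^{d-1}t)$.
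\end{proof}

\section{Asymptotics of the transfer operator and weak laws}\label{sec:main}

Define polynomials $Q_j$ and $W_j$ of degree $j$ by
\begin{equation}\label{eq:QW}
  \sum_{j\ge0}Q_j(L)\,t^j=\frac{e^{Lt}}{\Gamma(1-t)},\qquad
  \sum_{j\ge0}W_j(L)\,t^j=e^{Lt}\,\frac{\sin\pi t}{\pi t}.
\end{equation}
With $\gamma$ denoting Euler's constant, $Q_1(L)=L-\gamma$ and $Q_2(L)=\frac12(L-\gamma)^2-\frac{\pi^2}{12}$. In general
\begin{equation}\label{eq:Qexp}
  Q_d(L+\gamma)=\frac{L^d}{d!}\Big(1-\frac{\pi^2d(d-1)}{12L^2}+O(|L|^{-3})\Big)\qquad\text{as }|L|\to\infty .
\end{equation}
Fix $\sigma_0\in(0,1)$ such that all zeros of $Q_d$ have real part less than $\log(1/\sigma_0)$, and set
\begin{equation}\label{eq:un}
  u_n\coloneqq\int_0^{\sigma_0}e^{-n\sigma}\varrho(\sigma)\,d\sigma,\qquad
  \varrho(\sigma)\coloneqq\frac1{\pi\sigma}\Im\frac1{Q_d(\log(1/\sigma)-i\pi)} .
\end{equation}
The integral converges because $\varrho(\sigma)=O(\sigma^{-1}|\log\sigma|^{-d-1})$. A different choice of $\sigma_0$ changes $u_n$ by an exponentially small amount.

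\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\eps>0$. There is $C>0$ such that, for every Lipschitz function $f$ on $\triangle$, every $x\in\triangle$ and every $n\ge1$,
\begin{equation}\label{eq:main}
  \left|\frac{\PP^nf(x)}{h(x)}-u_n\int_\triangle f\,dm\right|\le C\,\frac{\|f\|_\infty+\operatorname{Lip}(f)}{x_d\,n^{1-\eps}} .
\end{equation}
The sequence $u_n$ has a complete asymptotic expansion in powers of $1/\log n$, beginning with
\begin{equation}\label{eq:unexp}
  u_n=\frac{d!}{\log^dn}\Big(1-\frac{\pi^2d}{6\log^2n}+O(\log^{-3}n)\Big).
\end{equation}
\end{theorem}

\begin{remark}
No choice of the sequence $u_n$ gives an error $O(n^{-1-\eps})$, even at a single point $x$. Indeed, $1$ and $\PP1$ are Lipschitz and have the same integral, so such an error would give $\PP^{n+1}1(x)-\PP^n1(x)=O(n^{-1-\eps})$. As $\PP^n1(x)\to0$, this forces $\PP^n1(x)=O(n^{-\eps})$, which contradicts the theorem.
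\end{remark}

For $d=2$, the next two statements sharpen \cite[Theorem 3.1]{BDM} and remove the hypothesis from \cite[Theorem 3.2 and Corollary 3.3]{BDM}. Let $\widehat Sf\coloneqq\PP(fh)/h$ be the transfer operator with respect to $\mu$. From now on, $\Prob$ is any probability measure on $\triangle$ that is absolutely continuous with respect to $m$.

\begin{theorem}[Weak law of large numbers]\label{thm:wlln}
The map $S$ is pointwise dual ergodic with return sequence $a_n(S)\sim d!\,n/\log^dn$. That is, for every $f\in L^1(\mu)$,
\[
  \frac{\log^dn}{d!\,n}\sum_{k=0}^{n-1}\widehat S^kf\longrightarrow\int f\,d\mu\qquad\text{almost everywhere.}
\]
Moreover, for every $f\in L^1(\mu)$,
\[
  \frac{\log^dn}{d!\,n}\sum_{k=0}^{n-1}f\circ S^k\longrightarrow\int f\,d\mu\qquad\text{in $\Prob$-probability.}
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives the first limit for $f=1/h$. Hurewicz's ratio ergodic theorem \cite[Section 2.2]{aaronson} extends it to all of $L^1(\mu)$. By the Darling--Kac theorem \cite[Corollary 3.7.3]{aaronson}, the second limit holds for any pointwise dual ergodic map whose return sequence is regularly varying of index $1$.
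\end{proof}

\begin{corollary}[Khinchin weak law]\label{cor:khinchin}
In $\Prob$-probability,
\[
  \frac{\alpha_1+\dots+\alpha_n}{n\log^dn}\longrightarrow\frac1{d!\,\eta}.
\]
For $d=2$ the limit is $6/\pi^2$.
\end{corollary}

\begin{proof}
We have $\tau_n\le N$ if and only if $\sum_{k<N}\ind_{\Gamma_0}\circ S^k\ge n$. For $N=\lfloor c\,n\log^dn/(d!\,\eta)\rfloor$, this sum divided by $n$ tends to $c$ in probability. So $\Prob(\tau_n\le N)$ tends to $1$ if $c>1$, and to $0$ if $0<c<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

In the coordinates $\log x_i$ the set $\triangle$ is convex. We measure a vector $\zeta\in\R^d$ in these coordinates by $|\zeta|\coloneqq\max_{0\le i,j\le d}|\zeta_i-\zeta_j|$, where $\zeta_0\coloneqq0$. The resulting distance $\Theta$ is Hilbert's projective metric of the positive orthant. For a $C^1$ function $\varphi:\triangle\to\C$ and $0\le\beta<1$, let
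\[
  |D\varphi|(x)\coloneqq\sup_{|\zeta|\le1}\Big|\sum_{i=1}^d\zeta_ix_i\,\partial_i\varphi(x)\Big|,\qquad
  \|\varphi\|_\beta\coloneqq\sup_\triangle x_d^\beta\big(|\varphi|+|D\varphi|\big).
\]
Let $\BB_\beta$ be the Banach space of $C^1$ functions for which this norm is finite. By Lemma~\ref{lem:basic}(i), $\BB_\beta$ embeds continuously in $L^1(\nu)$. So the projection $\Pi\varphi\coloneqq\nu(\varphi)1$ is bounded from $\BB_\beta$ to $\BB_0$.

\begin{proposition}\label{prop:op}
Let $0<\beta<1$, and let $z,z',z_0$ lie in the closed unit disc.
\begin{enumerate}[label={\upshape(\roman*)}]
\item Uniformly in $z$, the operator $\LL_z$ is bounded on $\BB_0$ and on $\BB_\beta$, and $\LL_z^d$ is bounded from $\BB_\beta$ to $\BB_0$. Moreover $\|(\LL_z-\LL_{z'})\varphi\|_\beta\le C|z-z'|^\beta\|\varphi\|_0$.
\item On $\BB_0$, the operator $\LL-\Pi$ and the operators $\LL_z$ with $z\ne1$ have spectral radius less than $1$.
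\item Put $N_z=\LL_z-\Pi$ if $z_0=1$, and $N_z=\LL_z$ if $z_0\ne1$. For $z,z'$ near $z_0$, the inverse $G_z=(I-N_z)^{-1}$ is uniformly bounded on $\BB_0$, and $\|(G_z-G_{z'})\varphi\|_\beta\le C|z-z'|^\beta\|\varphi\|_0$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:tau}
For fixed $k\ge d$ and $\eps>0$,
\[
  \mu(\tau_k\le n)=W_d(\log n)+O(n^{-1+\eps}),\qquad
  \mu(\tau_k=n)=\frac{W_{d-1}(\log n)}n+O(n^{-2+\eps}).
\]
\end{proposition}

These propositions are proved in Appendices~\ref{app:op} and~\ref{app:tau}. We first deal with the scalar sequence $u_n$. Write $Q(s)\coloneqq Q_d(\log(1/s))$, with the principal branch of the logarithm.

\begin{lemma}\label{lem:un}
The series $\hat u(z)\coloneqq\sum_{n\ge0}u_nz^n$ extends holomorphically to $\C\setminus[1,\infty)$, and $\hat u(e^{-s})-1/(sQ(s))$ extends holomorphically to a neighbourhood of $s=0$. Moreover $|u_n-u_{n+1}|\le C/(n+1)$, and $u_n$ has the expansion stated in Theorem~\ref{thm:main}.
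\end{lemma}

\begin{proof}
We have $\hat u(z)=\int_0^{\sigma_0}(1-ze^{-\sigma})^{-1}\varrho(\sigma)\,d\sigma$, which gives the first claim. It also shows that $\hat u(e^{-s})$ differs from $\int_0^{\sigma_0}(s+\sigma)^{-1}\varrho(\sigma)\,d\sigma$ by a function holomorphic near $0$. The same is true of $1/(sQ(s))$, by Cauchy's formula on the disc $|s|<\sigma_0$ slit along the negative axis. Indeed, the two sides of the slit contribute exactly this integral, the outer circle contributes a holomorphic function, and the contribution of a small circle about $0$ tends to zero because $|Q(s)|\to\infty$. The bound on $u_n-u_{n+1}$ holds because $\sigma\varrho(\sigma)$ is bounded.

For $L\ge\log(1/\sigma_0)$ we have
\[
  K(L)\coloneqq\int_0^{e^{-L}}\varrho(\sigma)\,d\sigma=\frac1{2\pi}\int_{-\pi}^\pi\frac{dy}{Q_d(L+iy)},
\]
since both sides have the same derivative and vanish at infinity. Integration by parts gives
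\[
u_n=\int_0^{n\sigma_0}e^{-v}K(\log n-\log v)\,dv+O(e^{-n\sigma_0}).
\]
The range $|\log v|>\frac12\log n$ contributes $O(n^{-1/2})$. In the remaining range, expand $1/Q_d$ about $\log n+\gamma$ in powers of $X=-\log v-\gamma+iy$. The Taylor remainder of order $j$ is $O(|X|^j\log^{-d-j}n)$, so we obtain a complete expansion. Under the probability measure $e^{-v}dv\,dy/2\pi$, the variable $X$ has mean $0$ and $X^2$ has mean $\frac{\pi^2}6-\frac{\pi^2}3$. By \eqref{eq:Qexp}, the coefficient of $\log^{-2}n$ in \eqref{eq:unexp} is therefore $\frac{\pi^2}{12}(d(d-1)-d(d+1))=-\frac{\pi^2d}6$.
\end{proof}

Fix $\beta\in(\frac12,1)$ and write $z=e^{-s}$. Let $F$ be a scalar or $\BB_\beta$-valued function of $s$. We write $F=\OO(s^a)$ if, on some half-disc $\{0<|s|<s_0,\ \Re s\ge0\}$,
\[
  \|F(s)\|\le C|s|^a,\qquad\text{and}\qquad \|F(s)-F(s')\|\le C|s|^{a-\beta}|s-s'|^\beta\quad\text{whenever }|s-s'|\le|s|/2 .
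\]
Exponents add under products, and $(1+\OO(s^a))^{-1}=1+\OO(s^a)$ for scalar functions when $a>0$. A $\beta$-H\"older function $F$ equals $F(0)+\OO(s^\beta)$. Also $1/s=\OO(s^{-1})$ and $1/Q(s)=\OO(s^0)$.

For $z$ near $1$ let $G_z=(I-\LL_z+\Pi)^{-1}$, and define
\[
  g_s\coloneqq G_z1,\qquad \Omega(s)\coloneqq1-\nu(g_s),\qquad \chi_k(s)\coloneqq\nu(e^{-s\tau_k})=\nu(\LL_z^k1).
\]
Then $g_0=1$, $\nu\circ G_1=\nu$, and
\begin{equation}\label{eq:g}
  g_s=\LL_zg_s+\Omega(s).
\end{equation}
The function $1-\Omega$ plays the role of the leading eigenvalue of $\LL_z$.

\begin{lemma}\label{lem:Omega}
We have $\Omega(s)=\eta^{-1}sQ(s)\big(1+\OO(s^{2\beta-1})\big)$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:g} gives $\Omega=\nu((1-z^\tau)g_s)$, and iterating it gives $g_s=\LL_z^{2d}g_s+\Omega\sum_{j<2d}\LL_z^j1$. Since $\nu((1-z^\tau)\LL_z^j1)=\chi_j-\chi_{j+1}$, we obtain
\begin{equation}\label{eq:Omega}
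  \Omega\,\chi_{2d}=\chi_{2d}-\chi_{2d+1}+R,\qquad R(s)\coloneqq\nu\big((1-z^\tau)\LL_z^{2d}(g_s-1)\big).
\end{equation}

We claim that $R=\OO(s^{2\beta})$. With $z'=e^{-s'}$, Lemma~\ref{lem:basic}(i) and Proposition~\ref{prop:op}(iii) give
\[
  \nu(|z^\tau-z'^\tau|)\le C|s-s'|^\beta,\qquad \|g_s-g_{s'}\|_\beta\le C|s-s'|^\beta,\qquad \|g_s\|_0\le C .
\]
As $\LL_z^{2d}$ maps $\BB_\beta$ boundedly to $\BB_0$, we get $|R(s)|\le C|s|^{2\beta}$. Now let $|s-s'|\le|s|/2$. For the same reason, replacing $s$ by $s'$ in $1-z^\tau$ or in $g_s$ changes $R$ by $O(|s|^\beta|s-s'|^\beta)$. Replacing $\LL_z^{2d}$ by $\LL_{z'}^{2d}$ produces the functions
\[
  \LL_z^j(\LL_z-\LL_{z'})\LL_{z'}^{2d-1-j}(g_s-1),\qquad0\le j<2d .
\]
If $j\ge d$, this function has $\BB_0$-norm $O(|s-s'|^\beta)$, and we use $\nu(|1-z^\tau|)\le C|s|^\beta$. If $j<d$, then $2d-1-j\ge d$, so it has $\BB_\beta$-norm $O(|s-s'|^\beta|s|^\beta)$, and we use $|1-z^\tau|\le2$. This proves the claim.

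Next let $k=2d+1$ and $a(n)=\mu(\tau_k=n)$. For $\Re s>0$, formula \eqref{eq:tower} with $F=e^{-s\tau_k}$ gives $(e^s-1)\sum_na(n)e^{-sn}=\eta(\chi_{k-1}-\chi_k)$. Equivalently,
\[
  \frac\eta s(\chi_{k-1}-\chi_k)=\int_0^\infty e^{-sv}a(\lceil v\rceil)\,dv .
\]
On the other hand, $s\int_0^\infty e^{-sv}v^t\,dv=\Gamma(1+t)s^{-t}$ and $\Gamma(1+t)\Gamma(1-t)=\pi t/\sin\pi t$. So \eqref{eq:QW} yields $Q(s)=s\int_0^\infty e^{-sv}W_d(\log v)\,dv$. We integrate by parts on $[1,\infty)$, using $W_d'=W_{d-1}$, and find that $\frac\eta s(\chi_{k-1}-\chi_k)-Q(s)$ equals
\[
  \int_0^1e^{-sv}\big(a(1)-sW_d(\log v)\big)dv-e^{-s}W_d(0)+\int_1^\infty e^{-sv}\Big(a(\lceil v\rceil)-\frac{W_{d-1}(\log v)}v\Big)dv .
\]
By Proposition~\ref{prop:tau}, the last bracket is $O(v^{-2+\eps})$ for every $\eps>0$. Hence this expression is $\beta$-H\"older on bounded subsets of $\{\Re s\ge0\}$. Its value at $s=0$ is $\lim_n(\mu(\tau_k\le n)-W_d(\log n))=0$. Thus $\chi_{2d}-\chi_{2d+1}=\eta^{-1}s(Q(s)+\OO(s^\beta))$. Since $\chi_{2d}=1+\OO(s^\beta)$, the lemma follows from \eqref{eq:Omega}.
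\end{proof}

For $|z|<1$ we have $(I-\LL_z)^{-1}=\sum_{n\ge0}z^nU_n$, where $U_0=I$ and $U_n\varphi=\sum_{\|w\|=n}p_w\cdot\varphi\circ\Phi_w$. The last sum runs over words of all lengths.

\begin{lemma}\label{lem:Un}
For $\varphi\in\BB_0$ and $n\ge0$ we have $\|U_n\varphi-\eta\,u_n\,\nu(\varphi)\|_\beta\le C(n+1)^{1-2\beta}\|\varphi\|_0$.
\end{lemma}

\begin{proof}
Assume $\|\varphi\|_0\le1$, and let $E(z)=(I-\LL_z)^{-1}\varphi-\eta\,\nu(\varphi)\hat u(z)$. We must bound the $n$-th Taylor coefficient of $E$ in $\BB_\beta$, and we may take $n$ large.

We have $(I-\LL_z)G_z\varphi=\varphi-\nu(G_z\varphi)$. Together with \eqref{eq:g}, this shows that for $z\neq1$ near $1$
\[
  (I-\LL_z)^{-1}\varphi=G_z\varphi+\frac{\nu(G_z\varphi)}{\Omega(s)}\,g_s .
\]
Here $G_z\varphi=\OO(s^0)$ and $\nu(G_z\varphi)g_s=\nu(\varphi)+\OO(s^\beta)$. Lemmas~\ref{lem:un} and~\ref{lem:Omega} therefore give $E(e^{-s})=\OO(s^{2\beta-2})$. On the closed unit disc minus any neighbourhood of $1$, the function $E$ is $\beta$-H\"older, by Proposition~\ref{prop:op}(iii) and compactness.

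Take $s=\frac1n+i\theta$. The shift $\theta\mapsto\theta+\pi/n$ reverses the sign of $e^{in\theta}$, so the $n$-th coefficient of $E$ is
\[
  \frac e{4\pi}\int_{-\pi}^\pi\big(E(e^{-s})-E(e^{-s-i\pi/n})\big)e^{in\theta}\,d\theta .
\]
The integrand has norm $O(n^{2-2\beta})$ for $|\theta|\le2\pi/n$, and $O(n^{-\beta}|\theta|^{\beta-2})$ otherwise. The integral is thus $O(n^{1-2\beta})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove \eqref{eq:main}. By uniform approximation we may assume that $f$ is $C^1$, with $\|f\|_\infty+\operatorname{Lip}(f)\le1$. Since $1/h_0$ is a polynomial, $\varphi=f/h_0$ satisfies $\|\varphi\|_0\le C$. Also $\eta\,\nu(\varphi)=\int f\,dm$.

Every local inverse of $S^n$ can be written uniquely as $\Phi_w\circ\phi_1^j$ with $\|w\|=n-j$. Hence
\[
  \PP^nf=\sum_{j=0}^n\PP_1^j\big(h_0\,U_{n-j}\varphi\big).
\]
Put $e_j=(1+jx_d)^{-1}$, and note that $e_j\le((j+1)x_d)^{-1}$. From Lemma~\ref{lem:Un}, the inequality $h_0x_d^{-\beta}\le h$ and \eqref{eq:P1}, we get
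\[
  \frac{\PP^nf}h=\Big(\int f\,dm\Big)\sum_{j=0}^nu_{n-j}(e_j-e_{j+1})+O\Big(\sum_{j=0}^ne_j\,(n-j+1)^{1-2\beta}\Big).
\]
The error term is $O(x_d^{-1}n^{1-2\beta}\log(2n))$. By summation by parts and Lemma~\ref{lem:un}, the first sum equals
\[
  u_n+\sum_{j=1}^ne_j(u_{n-j}-u_{n-j+1})-u_0e_{n+1}=u_n+O\big(x_d^{-1}n^{-1}\log(2n)\big).
\]
Choosing $\beta$ close to $1$ completes the proof.
\end{proof}

\begin{remark}
Let $\mathcal C_n=\{x:\tau_k(x)=n\text{ for some }k\}$ be the $n$-th sum-level set. Then $m(\mathcal C_n)=\eta\,\nu(U_n(1/h_0))$, so Lemma~\ref{lem:Un} gives
\[
m(\mathcal C_n)/m(\triangle)=\eta\,u_n+O(n^{-1+\eps}).
\]
For $d=1$ this sharpens the asymptotics of \cite{KS,heersink}.
\end{remark}

\section{Mixing and limit laws for the digits}\label{sec:digits}

The map induced by $S$ on $\Gamma_0$ is isomorphic to $T$. So the next theorem answers the question that closes \cite[Appendix B]{BDM}, as well as the question on mixing in \cite{GLD}.

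\begin{theorem}[$\psi$-mixing]\label{thm:psi}
There are $C>0$ and $\vartheta\in(0,1)$ such that, for all $k\ge1$, $w\in\N^k$, $n\ge d$ and all measurable $B\subseteq\triangle$,
\[
  \big|\nu(\triangle_w\cap T^{-(k+n)}B)-\nu(\triangle_w)\nu(B)\big|\le C\vartheta^n\,\nu(\triangle_w)\,\nu(B).
\]
\end{theorem}

\begin{proof}
Let $g=p_w/\nu(\triangle_w)=\LL^k\ind_{\triangle_w}/\nu(\triangle_w)$. Then $\nu(g)=1$, and $|D\log g|\le d+1$ by \eqref{eq:distortion}. Partition $\triangle$ into the dyadic boxes $J=\prod_i(2^{-j_i-1},2^{-j_i}]$ in the coordinates $r_1,\dots,r_d$. These have $\Theta$-diameter at most $d\log2$, so $\sup_Jg\le C\inf_Jg$. By Lemma~\ref{lem:basic}(ii) and \eqref{eq:r}, $\LL^d\ind_J\le C\nu(J)$ almost everywhere. Hence
\[
\LL^dg\le C\sum_J\nu(J)\inf_Jg\le C .
\]
With \eqref{eq:LY} this gives $\|\LL^dg\|_0\le C$, uniformly in $w$. By Proposition~\ref{prop:op}(ii), $\|\LL^ng-1\|_\infty\le C\vartheta^n$ for $n\ge d$. Integrating over $B$ proves the theorem.
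\end{proof}

For $d=1$ the following law is classical (see \cite{heinrich}). The proof is a variant of the spectral method used in \cite{AD}.

\begin{theorem}[Stable law]\label{thm:stable}
Let
\[
  B_n\coloneqq\frac{n\log^{d-1}n}{(d-1)!\,\eta},\qquad A_n\coloneqq\frac{\log n}d+\log\frac{B_n}n-\gamma .
\]
Under $\Prob$, the variables $\tau_n/B_n-A_n$ converge in distribution to the stable law with characteristic function $\exp(-\frac\pi2|\theta|-i\theta\log|\theta|)$.
\end{theorem}

\begin{proof}
Fix $\theta\ne0$ and put $s=-i\theta/B_n$. Then $\log(1/s)=\log B_n-\log|\theta|+\frac{i\pi}2\sgn\theta$. Lemma~\ref{lem:Omega} and \eqref{eq:Qexp} give
\[
  -n\Omega(s)=i\theta A_n-i\theta\log|\theta|-\tfrac\pi2|\theta|+o(1).
\]
In particular $n|\Omega|=O(\log n)$, and $|1-\Omega|\le1$ for large $n$. Let $c_j=\nu(\LL_z^jg_s)$. Then $|c_j-\chi_j|\le\nu(|g_s-1|)\le C|s|^\beta$, and by \eqref{eq:g}
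\[
  c_{j+1}=c_j-\Omega\chi_j=(1-\Omega)c_j+O(|\Omega||s|^\beta).
\]
Therefore $\chi_n(s)=(1-\Omega)^n+O(|s|^\beta\log n)=e^{-n\Omega}+o(1)$. This proves the theorem for $\Prob=\nu$.

For $d\Prob=\varphi\,d\nu$ we use Eagleson's argument \cite{eagleson}. For fixed $j$, the variables $(\tau_n\circ T^j-\tau_n)/B_n=(\tau_j\circ T^n-\tau_j)/B_n$ tend to $0$ in probability. So $\nu(\varphi e^{-s\tau_n})=\nu(e^{-s\tau_n}\LL^j\varphi)+o(1)$. Finally $\LL^j\varphi\to1$ in $L^1(\nu)$, by Proposition~\ref{prop:op}(ii) and the density of $\BB_0$ in $L^1(\nu)$.
\end{proof}

Since $\alpha\notin L^1(\nu)$, the convergence in Corollary~\ref{cor:khinchin} cannot hold almost everywhere \cite[Corollary 2.3.4]{aaronson}. We show that removing one digit is enough, as Diamond and Vaaler \cite{DV} did for $d=1$. We follow their truncation method (see also \cite{AN}). For $d\ge2$ it needs an additional estimate, because neighbouring large digits are strongly dependent.

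\begin{theorem}[Trimmed strong law]\label{thm:trim}
For almost every $x\in\triangle$,
\[
  \lim_{n\to\infty}\frac{\alpha_1+\dots+\alpha_n-\max_{k\le n}\alpha_k}{n\log^dn}=\frac1{d!\,\eta}.
\]
\end{theorem}

\begin{proof}
We first bound $\pi_l(t)\coloneqq\nu(\tau>t,\ \tau\circ T^l>t)$ for large $t$. For $l>d$, Theorem~\ref{thm:psi} and Lemma~\ref{lem:basic}(iii) give $\pi_l(t)\le Ct^{-2}\log^{2d-2}t$.

Let $1\le l\le d$. The event in question forces both $r_1\cdots r_d$ and $r_{l+1}\cdots r_{l+d}$ to be less than $1/t$. Cover it by dyadic boxes and apply Lemma~\ref{lem:basic}(ii). This bounds $\pi_l(t)$ by a constant times the volume of the set of $r\in(0,1]^{d+l}$ for which both products are less than $2^d/t$. For $l=d$ this volume is $O(t^{-2}\log^{2d-2}t)$. For $l<d$, the geometric mean of the two inequalities reads
\[
  r_{l+1}\cdots r_d<\frac{2^d}t\,(r_1\cdots r_l\,r_{d+1}\cdots r_{d+l})^{-1/2}.
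\]
Integrating first in $r_{l+1},\dots,r_d$ shows that the volume is $O(t^{-1}\log^{d-l-1}t)$. Hence $\pi_l(t)\le Ct^{-1}\log^{d-2}t$ for all $1\le l\le d$.

Fix $q>1$, and put $n_j=\lfloor q^j\rfloor$ and $t_j=\lfloor n_j\log^{d-1/4}n_j\rfloor$. By the bounds above, the probability that two of the numbers $\tau\circ T^k$, $k<n_{j+1}$, exceed $t_j$ is $O(j^{-3/2})$. Almost surely this happens for only finitely many $j$.

Let $\Sigma(n,t)=\sum_{k<n}\min\{\tau\circ T^k,t\}$ and $\ell_n=n\log^dn/(d!\,\eta)$. For $n\in\{n_j,n_{j+1}\}$, the mean of $\Sigma(n,t_j)$ is asymptotic to $\ell_n$ by Lemma~\ref{lem:basic}(iii). We bound covariances by Theorem~\ref{thm:psi} at distances greater than $d$, and by the Cauchy--Schwarz inequality otherwise. The variance is then at most
\[
  Cn\,\nu(\min\{\tau,t_j\}^2)\le Cn\,t_j\log^{d-1}t_j\le Cj^{-5/4}\ell_n^2 .
\]
By Chebyshev's inequality and the Borel--Cantelli lemma, $\Sigma(n,t_j)\sim\ell_n$ almost surely for these two choices of $n$. Almost surely, for large $j$ and $n_j\le n\le n_{j+1}$,
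\[
  \Sigma(n_j,t_j)-t_j\le\tau_n-\max_{k<n}\tau\circ T^k\le\Sigma(n_{j+1},t_j).
\]
Since $t_j=o(\ell_{n_j})$, all limit points of the middle term divided by $\ell_n$ lie in $[1/q,q]$. Now let $q\to1$ along a sequence.
\end{proof}

\appendix

\section{Spectral properties of the operators $\LL_z$}\label{app:op}

Here we prove Proposition~\ref{prop:op}. Let $\ell$ be a non-zero linear form in $\mathbf x$ with non-negative coefficients. In logarithmic coordinates, the derivative of $\log\ell$ in the direction $\zeta$ is a convex combination of $\zeta_0,\dots,\zeta_d$. So $|D\log(\ell/\ell')|\le1$ for any two such forms. By \eqref{eq:pw}, every word $w$ satisfies
\begin{equation}\label{eq:distortion}
  \|D\Phi_w\|\le1,\qquad|D\log p_w|\le d+1 ,
\end{equation}
where $\|D\Phi_w\|$ is the operator norm of the derivative with respect to $|\cdot|$. Consequently
\begin{equation}\label{eq:LY}
  |D\LL_z^n\varphi|\le(d+1)\LL^n|\varphi|+\sum_{w\in\N^n}p_w\,\|D\Phi_w\|\,|D\varphi|\circ\Phi_w\le(d+1)\,\LL^n\big(|\varphi|+|D\varphi|\big).
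\end{equation}
Termwise differentiation is justified for $\varphi\in\BB_\beta$, because the $b$-th term of $\LL_z\varphi$ and its derivative are $O(b^{\beta-2})$ on compact sets.

The matrix $M_0$ is primitive, since its graph is a cycle through all vertices together with a loop. By Birkhoff's theorem \cite{birkhoff}, a strictly positive matrix has image of finite $\Theta$-diameter and is a strict contraction for $\Theta$. Therefore
\[
  \delta_j\coloneqq\max\Big\{\sup_\triangle\|D\Phi_0^j\|,\ \operatorname{diam}_\Theta\Phi_0^j(\triangle)\Big\}\longrightarrow0 .
\]
We write $0^j$ for the word consisting of $j$ zeros.

\begin{lemma}\label{lem:minor}
If $g$ is a bounded, continuous and strictly positive function on $\triangle$, then $\inf_{n\ge d}\inf_\triangle\LL^ng>0$. Moreover
\[
\kappa_n\coloneqq\sup_\triangle\sum_{w\in\N^n}p_w\|D\Phi_w\|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
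By Lemma~\ref{lem:basic}(i), $\LL^d\ind_{\{x_d<c\}}\le c^{1/2}\LL^d(x_d^{-1/2})\le\frac12$ for small $c>0$. So $\LL^dg$ is at least half the minimum of $g$ on the compact set $\{x_d\ge c\}$. Further applications of $\LL$ preserve this lower bound.

The sequence $\kappa_n$ is submultiplicative and bounded by $1$. Choose $j$ with $\delta_j<1$. The words of length $j+d$ that begin with $0^j$ have total weight $\LL^dp_{0^j}$, which is bounded away from $0$. Each of them satisfies $\|D\Phi_w\|\le\delta_j$. Hence $\kappa_{j+d}<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:op}]
(i) The boundedness statements follow from \eqref{eq:LY} and Lemma~\ref{lem:basic}(i). The H\"older estimate follows in the same way from
\[
  |z^{b+1}-z'^{\,b+1}|\le2|z-z'|^\beta(b+1)^\beta\le2|z-z'|^\beta(\Phi_bx)_d^{-\beta}.
\]

(ii) Let $z\ne1$. We use the equivalent norm $\|\varphi\|_*=\max\{\|\varphi\|_\infty,\|D\varphi\|_\infty/(2d+2)\}$ on $\BB_0$. By \eqref{eq:LY},
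\begin{equation}\label{eq:LY2}
  \frac{\|D\LL_z^n\varphi\|_\infty}{2d+2}\le\Big(\frac12+\kappa_n\Big)\|\varphi\|_* .
\end{equation}
Choose $j$ so that $c\coloneqq2-|1+z|-(2d+2)\delta_j>0$. The words $v=0^j0$ and $v'=0^j1$ satisfy $\|v'\|=\|v\|+1$ and $\Theta(\Phi_vx,\Phi_{v'}x)\le\delta_j$. Thus $|\varphi\circ\Phi_v+z\,\varphi\circ\Phi_{v'}|\le(2-c)\|\varphi\|_*$. With $g=\min\{p_v,p_{v'}\}$, it follows that
\[
|\LL_z^{j+1}\varphi|\le(1-cg)\|\varphi\|_* .
\]
By Lemma~\ref{lem:minor}, there is $c'>0$ such that $\|\LL_z^n\varphi\|_\infty\le(1-c')\|\varphi\|_*$ for all $n\ge j+1+d$. Together with \eqref{eq:LY2}, this shows that some power of $\LL_z$ is a strict contraction.

For $z=1$ it suffices to consider real $\varphi$. We use the seminorm $[\varphi]=\max\{\osc\varphi,\|D\varphi\|_\infty/(2d+2)\}$, which is equivalent to $\|\varphi-\Pi\varphi\|_0$. Subtracting a constant from $\varphi$ shows that \eqref{eq:LY2} holds with $[\varphi]$ on the right. Choose $j$ with $(2d+2)\delta_j\le\frac12$, and let $n\ge j+d$. By Lemma~\ref{lem:minor}, each value $\LL^n\varphi(x)$ is an average of values of $\varphi$ in which the set $\Phi_0^j(\triangle)$ has weight at least some fixed $c''>0$. Hence
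\[
  \osc\LL^n\varphi\le(1-c'')\osc\varphi+c''\delta_j\|D\varphi\|_\infty\le(1-c''/2)[\varphi].
\]
So some power of $\LL$ strictly contracts $[\,\cdot\,]$. Since $(\LL-\Pi)^n=\LL^n-\Pi$ for $n\ge1$, the claim follows.

(iii) The operators $N_z$ also have the properties in (i), because $\Pi$ is bounded from $\BB_\beta$ to $\BB_0$. By (ii), the norm of $N_{z_0}^n$ on $\BB_0$ is $O(\vartheta^n)$ for some $\vartheta<1$. By telescoping, $N_z^n-N_{z_0}^n$ has norm at most $C_n|z-z_0|^\beta$ from $\BB_0$ to $\BB_\beta$. Therefore
\[
  N_z^{d+n}=N_z^dN_{z_0}^n+N_z^d\big(N_z^n-N_{z_0}^n\big)
\]
has norm at most $C\vartheta^n+C_n'|z-z_0|^\beta$ on $\BB_0$. This is less than $\frac12$ if we first take $n$ large and then $z$ near $z_0$. So $G_z=\sum_jN_z^j$ is uniformly bounded on $\BB_0$. The identity $G_z=\sum_{j<d}N_z^j+G_zN_z^d$ shows that it is also uniformly bounded on $\BB_\beta$. The H\"older estimate now follows from $G_z-G_{z'}=G_z(\LL_z-\LL_{z'})G_{z'}$.
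\end{proof}

\section{The distribution of the passage times}\label{app:tau}

Here we prove Proposition~\ref{prop:tau}. We compare the algorithm with a model in which the remainders are independent, solve the model, and then pass from the cumulative estimate to the local one.

Put $X_i\coloneqq x_i/x_d$ and $\lambda_i\coloneqq X_{i-1}-X_i$. Then $\lambda\in[0,\infty)^d$ are coordinates on $\triangle$, and
\[
  X_{i-1}=1+\lambda_i+\dots+\lambda_d,\qquad d\mu=\prod_{i=1}^d\frac{d\lambda_i}{X_{i-1}} .
\]
The first $d$ steps of the algorithm are the divisions
\begin{equation}\label{eq:div}
  t_i\coloneqq\frac{\lambda_i}{y_{i-1}}=\alpha_i+\xi_i,\qquad 0\le\xi_i<1,\qquad y_i\coloneqq\xi_1\cdots\xi_i,\quad y_0\coloneqq1,
\end{equation}
and $T^dx=(y_1,\dots,y_d)$. Note that
\begin{equation}\label{eq:X}
  X_{i-1}\ge1+\lambda_i\ge y_{i-1}(1+t_i).
\end{equation}

In the model, $\lambda$ still has distribution $\mu$, but $\xi_1,\xi_2,\dots$ are independent uniform variables on $(0,1)$, independent of $\lambda$. Let $\tilde\mu$ be this product measure. We keep the definitions $y_i=\xi_1\cdots\xi_i$ and $t_i=\lambda_i/y_{i-1}$, and set
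\[
  \tilde\tau_l\coloneqq\sum_{i=1}^l(1+\lfloor t_i\rfloor),\qquad Z_d\coloneqq t_1+\dots+t_d .
\]

\begin{lemma}\label{lem:compare}
For fixed $k\ge d$ and $0<\beta<1$, we have $\mu(\tau_k\le n)=\tilde\mu(\tilde\tau_d\le n)+O(n^{-\beta}\log^dn)$.
\end{lemma}

\begin{proof}
For $1\le l\le d$, $n\ge2$ and $B\ge1$,
\begin{equation}\label{eq:shell}
  \sum_{b\in\N^l:\ n-B<\|b\|\le n}\ \prod_{i=1}^l\frac1{1+b_i}\le C\min\Big\{1,\frac Bn\Big\}\log^ln .
\end{equation}
This is clear if $B>n/2$. Otherwise some $1+b_i$ is at least $n/(2l)$, and it takes at most $B+1$ values once the other coordinates are fixed.

By \eqref{eq:div} and \eqref{eq:X}, the joint density of $(\alpha_1,\dots,\alpha_d)$ and $\xi=(\xi_1,\dots,\xi_d)$ under $\mu$ is
\[
\prod_{i=1}^d\frac{y_{i-1}}{X_{i-1}}\le\prod_{i=1}^d\frac1{1+\alpha_i}.
\]
For $k>d$, the difference $B=\tau_k-\tau_d=\tau_{k-d}(y_1,\dots,y_d)$ depends only on $\xi$. By \eqref{eq:r} and Lemma~\ref{lem:basic}(i), $\int B^\beta d\xi\le2\eta\,\nu(\tau_{k-d}^\beta)<\infty$. So \eqref{eq:shell} gives $\mu(\tau_d\le n<\tau_k)=O(n^{-\beta}\log^dn)$, and we may assume $k=d$.

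We have $\mu(\tau_1\le n)=\tilde\mu(\tilde\tau_1\le n)<\infty$. It therefore suffices to compare $\mu(\tau_{l-1}\le n<\tau_l)$ with $\tilde\mu(\tilde\tau_{l-1}\le n<\tilde\tau_l)$ for $2\le l\le d$. Both events are given by the same condition on the data
\[
  b=(\lfloor t_1\rfloor,\dots,\lfloor t_{l-1}\rfloor),\qquad\xi_1,\dots,\xi_{l-1},\qquad\lambda_l,\dots,\lambda_d ,
\]
namely $n-1-\lfloor t_l\rfloor<\|b\|\le n$. Under $\mu$ these data have density
\begin{equation}\label{eq:density}
  \prod_{i<l}\frac{y_{i-1}}{X_{i-1}}\ \prod_{i\ge l}\frac1{X_{i-1}},
\end{equation}
evaluated at $\lambda_i=y_{i-1}(b_i+\xi_i)$ for $i<l$. Under $\tilde\mu$ their density is the average of \eqref{eq:density} over the box $\lambda_i\in y_{i-1}[b_i,b_i+1)$, $i<l$. On this box each $X_{i-1}$ with $i<l$ varies by at most $d$ and is at least $X_{l-1}\geq1$. So the two densities differ by at most $C/X_{l-1}$ times the first.

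The region $X_{l-1}>n$ thus contributes at most $Cn^{-1}\mu(\tau\le n)=O(n^{-1}\log^dn)$. In the region $X_{l-1}\le n$ we use $t=t_l$ as a variable in place of $\lambda_l$. By \eqref{eq:X},
\[
  \frac1{X_{l-1}}\cdot\frac{d\lambda_l}{X_{l-1}}\le\frac{dt}{y_{l-1}^\beta(1+t)^{1+\beta}} .
\]
The variables $\lambda_{l+1},\dots,\lambda_d\le n$ contribute a factor at most $\log^{d-l}(1+n)$. Summing over $b$ by \eqref{eq:shell}, we bound the contribution of this region by
\[
  C\log^{d-1}n\int y_{l-1}^{-\beta}\,d\xi\int_0^\infty\min\Big\{1,\frac{1+t}n\Big\}\frac{dt}{(1+t)^{1+\beta}}=O(n^{-\beta}\log^{d-1}n).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:model}
For every $0<\beta<1$ and $v\ge1$, we have $F_d(v)\coloneqq\tilde\mu(1+Z_d\le v)=W_d(\log v)+O(v^{-\beta})$.
\end{lemma}

\begin{proof}
In the coordinates \eqref{eq:r},
\[
  Z_d=\sum_{i=1}^d\frac{1-r_i}{r_i\cdots r_d\,y_{i-1}},\qquad\text{so that}\qquad
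  Z_d+y_{d-1}^{-1}=\frac{Z_{d-1}+y_{d-1}^{-1}}{r_d},
\]
where $Z_0=0$ and $F_0=1$. We use $v=1+Z_d$ as a variable in place of $r_d$. This shows that $F_d$ is absolutely continuous, with
\[
  F_d'(v)=\int\frac{\ind_{\{1+Z_{d-1}\le v\}}}{v-1+y_{d-1}^{-1}}\ \prod_{i<d}\frac{dr_i}{r_i}\,d\xi .
\]
The condition $1+Z_{d-1}\le v$ forces $r_1\cdots r_{d-1}\ge1/v$. Also $0\le1-v/(v-1+y^{-1})\le(vy)^{-\beta}$ for $0<y\le1$. Hence
\[
  0\le F_{d-1}(v)-vF_d'(v)\le Cv^{-\beta}\log^{d-1}v .
\]
By induction on $d$, there are polynomials $P_d$, with $P_0=1$ and $P_d'=P_{d-1}$, such that $F_d(v)=P_d(\log v)+O(v^{-\beta})$ for every $\beta<1$. It remains to show that $P_j(0)=W_j(0)$ for all $j$.

As $t\to0^+$,
\begin{equation}\label{eq:mellin}
  t^d\int(1+Z_d)^{-t}d\tilde\mu=t^{d+1}\int_0^\infty e^{-tL}F_d(e^L)\,dL=\sum_{j=0}^dP_j(0)\,t^j+O(t^{d+1}).
\end{equation}
Let $0<t\le\frac18$. Take $r_1,r_2,\dots$ independent with density $tr^{t-1}$ on $(0,1)$, and independent of the $\xi_i$. The left side of \eqref{eq:mellin} then equals $\E[Y_d^{-t}]$, where
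\[
  Y_d\coloneqq r_1\cdots r_d(1+Z_d)=1+\sum_{i=1}^dr_1\cdots r_{i-1}(1-r_i)\big(y_{i-1}^{-1}-1\big).
\]
As $d\to\infty$, the variables $Y_d\ge1$ increase almost surely to
\[
  Y\coloneqq\sum_{i\ge1}(1-r_i)\prod_{j<i}\frac{r_j}{\xi_j}.
\]
We have $\E[(r_j/\xi_j)^{1/2}]\le4t$, so $\E[(Y-Y_d)^{1/2}]\le\sum_{i\ge d}(4t)^i=O(t^d)$. Moreover
\[
0\le Y_d^{-t}-Y^{-t}\le t\log(Y/Y_d)\le t(Y-Y_d)^{1/2}.
\]
It follows that
\begin{equation}\label{eq:Y}
  \sum_{j=0}^dP_j(0)\,t^j=\E[Y^{-t}]+O(t^{d+1}).
\end{equation}

The variable $Y$ solves the equation in law
\begin{equation}\label{eq:perp}
  Y-1\overset{\rm law}=r\,(Y/\xi-1),
\end{equation}
where $r,\xi,Y$ on the right are independent and $(r,\xi)$ is a copy of $(r_1,\xi_1)$. The solution is unique, as one sees by iterating \eqref{eq:perp}, because $\prod_{j\le n}r_j/\xi_j\to0$ in probability. Let $\mathsf B_{a,b}$ and $\mathsf G_a$ denote beta and gamma variables. With independent factors, they satisfy the classical identities
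\[
  \mathsf B_{a,b}\,\mathsf B_{a+b,c}\overset{\rm law}=\mathsf B_{a,b+c},\qquad
  \mathsf B_{a,b}^{-1}-1\overset{\rm law}=\mathsf G_b/\mathsf G_a,\qquad
  \mathsf B_{a,b}\,\mathsf G_{a+b}\overset{\rm law}=\mathsf G_a .
\]
Here $\xi$ is a $\mathsf B_{1,1}$ and $r$ is a $\mathsf B_{t,1}$. Suppose that $1/Y$ is a $\mathsf B_{1-t,t}$. Then $\xi/Y$ is a $\mathsf B_{1-t,1+t}$, so $Y/\xi-1$ has the law of $\mathsf G_{1+t}/\mathsf G_{1-t}$. Multiplying by $r$ gives the law of $\mathsf G_t/\mathsf G_{1-t}$, which is that of $Y-1$. So this choice solves \eqref{eq:perp}, and by uniqueness
\[
  \E[Y^{-t}]=\E[\mathsf B_{1-t,t}^{\,t}]=\frac1{t\,\Gamma(t)\Gamma(1-t)}=\frac{\sin\pi t}{\pi t}.
\]
Comparing \eqref{eq:Y} with \eqref{eq:QW} gives $P_j(0)=W_j(0)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Fix $k\ge1$. There is a smooth function $A$ on $[2k,\infty)$ such that $A(n)=\mu(\tau_k=n)$ at the integers and $|A^{(j)}(v)|\le C_jv^{1-j}$ for all $j\ge0$.
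\end{lemma}

\begin{proof}
For real $b\in[0,\infty)^k$, define $M_b=M_{b_1}\cdots M_{b_k}$ by the same formula as for integers, and let
\[
  J(b)\coloneqq\int_\triangle\prod_{l=0}^d\frac1{(M_b\mathbf x)_l}\,dm(x).
\]
For $b\in\N^k$ this is $\mu(\triangle_b)$. Each coordinate of $M_b\mathbf x$ is an affine function of any single $b_i$, with non-negative coefficients. So $J$ is non-increasing in each variable, hence finite, and $|\partial_{b_i}^jJ|\le C_jb_i^{-j}J$ for $b_i>0$.

Choose smooth functions $\omega_1,\dots,\omega_k\ge0$ on $[0,\infty)^k\setminus\{0\}$, homogeneous of degree $0$ and with sum $1$, such that $\omega_i(b)=0$ unless $b_i\ge(b_1+\dots+b_k)/(2k)$. Let $I_i(v)$ be the finite set of $b\in[0,\infty)^k$ with $b_1+\dots+b_k=v-k$ whose coordinates other than $b_i$ are integers. Define
\[
  A(v)\coloneqq\sum_{i=1}^k\ \sum_{b\in I_i(v)}\omega_i(b)J(b).
\]
At the integers, $A(n)=\mu(\tau_k=n)$. As $v$ varies, only $b_i$ moves in the $i$-th sum, and a term vanishes unless $b_i\ge v/(4k)$. So $A$ is smooth, and
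\[
|A^{(j)}(v)|\le C_jv^{-j}\sum_{i=1}^k\sum_{b\in I_i(v)}J(b).
\]
Rounding $b_i$ down bounds each inner sum by $\mu(\tau_k\le v)$, which is $O(v)$ by Lemma~\ref{lem:basic}(iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tau}]
Let $0<\eps<1$. Since $Z_d\le\tilde\tau_d\le Z_d+d$, Lemmas~\ref{lem:compare} and~\ref{lem:model} give the first assertion:
\[
  e(n)\coloneqq\mu(\tau_k\le n)-W_d(\log n)=O(n^{-1+\eps}).
\]

Let $\Delta$ be the forward difference operator. By Lemma~\ref{lem:smooth}, $\Delta^je(n)=O(n^{2-j})$ for each $j\ge1$. Fix an integer $j\ge3/\eps$, and put $N=\lfloor n^{1-\eps}\rfloor$. By Newton's formula, the polynomial $P(y)=\sum_{l<j}\binom yl\Delta^le(n)$ satisfies
\[
  P(y)=e(n+y)+O(N^jn^{2-j})=O(n^{-1+\eps})\qquad\text{for integers }0\le y\le jN .
\]
Lagrange interpolation at the nodes $0,N,\dots,(j-1)N$ then gives $P'=O(n^{-1+\eps}/N)$ on $[0,N]$. Therefore $\Delta e(n)=P(1)-P(0)=O(n^{-2+2\eps})$. Since $W_d'=W_{d-1}$ and $\eps$ is arbitrary, the second assertion follows.
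\end{proof}

\end{document}
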